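\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\ket#1{|#1\rangle}
\def\cH{{\cal H}}
\def\cF{{\cal F}}
\def\cS{{\cal S}}
\def\cP{{\cal P}}
\def\bC{\mathbb{C}}
\def\myitem#1{\medskip\noindent\underline{#1}\medskip}

\title{Exact operator bosonization of $N$ fermions\\ in any space dimension and its rotational symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give two exact operator bosonizations of $N$ fermions with $s$ spin states in $d$ space dimensions. The first maps them unitarily onto $dN$ canonical oscillators and a residual space of dimension $s^N(N!)^{d-1}$, with a closed formula for the fermion field. For $N\ge3$ we prove that a symmetry group of the isotropic oscillator can act linearly on the bosons, with a finite residual space, if and only if its identity component is abelian. The second bosonization is covariant under all rotations. It turns the density modes into canonical bosons up to a cut-off which we determine to within one quantum: it is the Fermi energy of $N$ spinless fermions. For $d\ge3$, the largest number of canonical ladder operators that form rotation multiplets is $\lceil d/2\rceil N+o(N)$. In three dimensions it is $2N+\Theta(\sqrt N)$.
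\end{abstract}

\section{Introduction}

The half-BPS states of ${\cal N}=4$ Yang-Mills theory, and the geometries dual to them \cite{LLM}, are described by $N$ fermions on a line. This led Dhar, Mandal and Suryanarayana \cite{DMS} to an exact operator map between $N$ one-dimensional fermions and $N$ canonical oscillators, in which $N$ becomes an ultraviolet cut-off. They noted that their map can be used in higher dimensions by listing the single-particle levels in some order. Such a list hides the symmetries, and they asked how rotations in three dimensions would be realized on the bosons. The same question arises for states with less supersymmetry, which are counted by particles in two or three dimensions \cite{KMMR,MS}.

Bosonization near the Fermi level goes back to Tomonaga \cite{Tom}. The exact map of \cite{DMS} has been developed in \cite{DMSm,DM,MM,GMM}, always in one dimension. In higher dimensions the closest result is due to Sunko \cite{Sunko}. He showed that $N$-fermion wavefunctions form a free module over $dN$ symmetric polynomials (``Euler bosons''), with $(N!)^{d-1}$ generators (``shapes''). The counting behind this is classical \cite{GG,Stanley}, and similar Hironaka decompositions are now used for gauge theories at finite $N$ \cite{dMJ,dMRM,GRT}. These decompositions are algebraic and in general not orthogonal, as stressed in \cite{dMRM}, so their generators are not canonical oscillators. The Euler bosons are also tied to coordinate axes. Ro\v zman and Sunko \cite{RS} studied rotations for two particles and found that one shape has to be mixed with excitations of the others. The rotationally covariant canonical bosons familiar for general $N$ are the centre of mass and the breathing mode \cite{WC}.

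Here we extend the operator map of \cite{DMS} to every dimension and spin. We then take up their question, requiring that each oscillator changes the total level number by a definite amount, as theirs do. We classify the groups that can act linearly on a complete set of such oscillators, and find that $SO(3)$ is not among them. Nevertheless, two thirds of the $3N$ degrees of freedom can be bosonized with rotations manifest. We construct these bosons and show that their number is optimal, up to the coefficient of a correction of order $\sqrt N$.

Section \ref{first} gives the first bosonization. Section \ref{general} shows that it is minimal and contains the classification of symmetries. Section \ref{second} gives the covariant bosonization, its cut-off and the maximal number of bosons. Section \ref{bps} applies it to BPS states. The proofs are in Appendices \ref{appA}--\ref{appD}.

\section{The first bosonization}\label{first}

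The single-particle states are $\ket{n_1,\dots,n_d;\alpha}$, with integers $n_\mu\ge0$ and a spin label $\alpha=1,\dots,s$. We call the $N$-fermion space $\cH_N$. Let $H_\mu$ be the sum of $n_\mu$ over the particles, and let $H=\sum_\mu H_\mu$. The operator $H$ serves as a grading and need not be the physical hamiltonian. Operator identities are understood on the span of its eigenvectors.

To discuss symmetries we take the basis to be that of an isotropic oscillator and represent $\ket{n}$ by $\prod_\mu z_\mu^{n_\mu}/\sqrt{n_\mu!}$. The group $U(d)$ acts linearly on $z\in\bC^d$, and its subgroup $SO(d)$ is the group of spatial rotations. The group $U(s)$ acts on the spin.

\subsection{The bosonization formulae}

We first treat the space ${\cal K}_N$ of $N$ distinguishable particles on a line. A permutation acts on its basis states $\ket{m_1,\dots,m_N}$ by $(\pi m)_{\pi(i)}=m_i$.

For a Young diagram $\lambda$ with $N$ boxes, let $Y_\lambda$ be the irreducible representation of $S_N$ and $f^\lambda$ its dimension. We use Young's orthonormal basis $v_T$, labelled by standard tableaux. Let $c_T(i)$ be the column number minus the row number of the entry $i$ in $T$. Put $\epsilon_i(T)=1$ if $i+1$ lies in a lower row than $i$, and $\epsilon_i(T)=0$ otherwise.

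\subsubsection{The oscillators}

Given a standard tableau $Q$ and arbitrary integers $r_1,\dots,r_N\ge0$, define levels $m_1\le\dots\le m_N$ by
\begin{equation}
m_1=r_N,\qquad m_{i+1}-m_i=r_{N-i}+\epsilon_i(Q).
\label{gaps}
\end{equation}
This is the classical standardization of tableaux \cite{EC2}. Let $\Gamma_m\subset S_N$ be the subgroup that fixes $m$, and set
\begin{equation}
u_{m,Q}=\frac1{\sqrt{|\Gamma_m|}}\sum_T\ \prod_{i<j,\ m_i=m_j}
\Big(1+\frac1{c_T(j)-c_T(i)}\Big)^{1/2}v_T .
\label{u}
\end{equation}
The sum is over the standard tableaux obtained by applying elements of $\Gamma_m$ to the entries of $Q$. For $P$ and $Q$ of the same shape $\lambda$, define
\begin{equation}
\ket{r;P,Q}=\sqrt{\frac{f^\lambda}{N!\,|\Gamma_m|}}\ \sum_{\pi\in S_N}
\langle v_P,\pi u_{m,Q}\rangle\,\ket{\pi m}.
\label{basis}
\end{equation}
Appendix \ref{appA} shows that these states form an orthonormal basis of ${\cal K}_N$, and that permutations act only on $P$, through $Y_\lambda$. Therefore
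\begin{equation}
a_k^\dagger\ket{r;P,Q}=\sqrt{r_k+1}\ \ket{r_1,\dots,r_k+1,\dots,r_N;P,Q}
\label{osc}
\end{equation}
defines $N$ canonical oscillators which commute with $S_N$. The labels $(P,Q)$ span a copy ${\cal R}$ of the regular representation.

Now $\cH_N$ is the antisymmetric part of ${\cal K}_N^{\otimes d}\otimes(\bC^s)^{\otimes N}$. We apply (\ref{basis}) in each direction. The antisymmetrizer does not touch the $r$'s, and only the identity permutation contributes to its trace on the remaining labels. This gives our first result.

\begin{theorem}\label{T1}
Equations (\ref{gaps})--(\ref{osc}) define operators on $\cH_N$ with
$[a_{\mu k},a^\dagger_{\nu l}]=\delta_{\mu\nu}\delta_{kl}$ and $[a_{\mu k},a_{\nu l}]=0$, and a unitary equivalence
\[
\cH_N\simeq\cF_{dN}\otimes\cS,\qquad
\cS=\big({\cal R}^{\otimes d}\otimes(\bC^s)^{\otimes N}\big)_{\rm antisym}.
\]
Here $\cF_{dN}$ is the Fock space of the $dN$ oscillators, and $\dim\cS=s^N(N!)^{d-1}$.
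\end{theorem}

\subsubsection{The fermion field}

Let $C_n:{\cal K}_N\to{\cal K}_{N-1}$ contract the last particle with $\langle n|$. The annihilation operator from $\cH_N$ to $\cH_{N-1}$ is
\begin{equation}
\psi_{n,\alpha}=\sqrt N\ C_{n_1}\otimes\dots\otimes C_{n_d}\otimes\langle\alpha|_N .
\label{psi}
\end{equation}
The operator $C_n$ kills $\ket{r;P,Q}$ unless $n$ occurs in $m$. Suppose it occurs $\kappa$ times, the last time at position $i$, and let $m'$ be $m$ with this entry deleted. Let $P'$, of shape $\lambda'$, be $P$ with the entry $N$ deleted. Then
\begin{equation}
C_n\ket{r;P,Q}=\sqrt{\frac{\kappa f^\lambda}{Nf^{\lambda'}}}\ \sum_{Q'}
\langle u_{m',Q'},\Pi\gamma_iu_{m,Q}\rangle\ \ket{r';P',Q'}.
\label{field}
\end{equation}
Here $\gamma_i$ is the cycle that sends $i$ to $N$ and $j$ to $j-1$ for $j>i$. The map $\Pi:Y_\lambda\to Y_{\lambda'}$ deletes $N$ from a tableau if the result has shape $\lambda'$, and gives zero otherwise. The sum is over those $Q'$ of shape $\lambda'$ for which (\ref{gaps}), applied to $m'$, gives non-negative $r'$. The coefficients depend on $r$ only through the pattern of equalities among the $m_j$ and $n$.

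Since the change of basis is unitary, these expressions obey the canonical anticommutation relations. In particular the bilinears obey the $W_\infty$ algebra for every $N$.

\myitem{One dimension, no spin}

Only the one-column tableau survives, so $\epsilon_i=1$, $\dim\cS=1$, and (\ref{osc}) gives the oscillators of \cite{DMS}. Equation (\ref{field}) says that removing a fermion merges two gaps:
\[
\psi_n\ket r=\delta_{n,m_N}\ket{r_2,\dots,r_N}
+\sum_{k=1}^{N-1}(-1)^k\delta_{n,m_{N-k}}\ket{r_1,\dots,r_k+r_{k+1}+1,\dots,r_N}.
\]

\subsubsection{The hamiltonian and the symmetries}

By (\ref{gaps}), the $i$-th lowest level in direction $\mu$ is the operator
\[
\hat m_{\mu i}=\sum_{k>N-i}a^\dagger_{\mu k}a_{\mu k}+\sum_{l<i}\epsilon_l(Q_\mu).
\]
A separable single-particle spectrum $\sum_\mu{\cal E}_\mu(n_\mu)$ thus gives the hamiltonian $\sum_{\mu,i}{\cal E}_\mu(\hat m_{\mu i})$. Any other hamiltonian, including an interacting one, is translated by (\ref{psi}) and (\ref{field}). The charges are quadratic:
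\[
H_\mu=\sum_{k=1}^Nk\,a^\dagger_{\mu k}a_{\mu k}+\sum_{i=1}^{N-1}(N-i)\,\epsilon_i(Q_\mu).
\]
The spin group acts on $\cS$ alone, and permutations of the axes permute the index $\mu$. If we use $(z_1\pm iz_2)/\sqrt2$ as two of the coordinates, the angular momentum in that plane is $H_1-H_2$. All rotations are therefore manifest for $d=2$, and axial rotations are manifest for $d=3$.

\section{General properties of exact bosonizations}\label{general}

\subsection{Covariant systems of bosons}

Let $G$ be a closed subgroup of $U(d)$. A {\it $G$-covariant system of bosons} is a finite set of operators $A_j$ on $\cH_N$, commuting with $U(s)$, such that
\begin{equation}
[A_j,A_l^\dagger]=\delta_{jl},\qquad[A_j,A_l]=0,\qquad[H,A_j^\dagger]=\omega_jA_j^\dagger,
\label{def}
\end{equation}
and such that the span $V$ of the $A_j^\dagger$ is stable under conjugation by $G$. Nothing is assumed about how the $A_j$ are built from the fermions.

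The last condition in (\ref{def}) gives the problem its content. For $d=3$, both $\cH_N$ and the Fock space of a single vector contain each integer spin infinitely often. They are thus equivalent under $SO(3)$ for a trivial reason, and only the grading tells them apart.

Each $A_j^\dagger$ is injective, since $\|A_j^\dagger\phi\|^2=\|A_j\phi\|^2+\|\phi\|^2$. It therefore cannot lower any charge that is bounded below. Also $\omega_j\ne0$, because a commutator is traceless on a finite-dimensional eigenspace of $H$. So the frequencies $\omega_j$ are positive integers.

Define the {\it residual space} $\cS$ as the common kernel of the $A_j$. The monomials $\prod_j(A_j^\dagger)^{r_j}/\sqrt{r_j!}$ map $\cS$ isometrically onto mutually orthogonal subspaces. These span $\cH_N$ by induction on $H$, since the complement of $\cS$ is spanned by the ranges of the $A_j^\dagger$. Hence
\begin{equation}
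\cH_N\simeq\cF(V)\otimes\cS ,
\label{fact}
\end{equation}
with $G$ acting separately on the two factors. We call the system {\it complete} if $\dim\cS<\infty$.

\subsection{The first bosonization is minimal}

\begin{theorem}\label{T2}
A complete $U(1)^d$-covariant system has exactly $dN$ oscillators. For each $\mu$, $N$ of them raise $H_\mu$ and commute with the other charges. Moreover $\dim\cS\ge s^N(N!)^{d-1}$, with equality only if the frequencies in each direction are $1,\dots,N$.
\end{theorem}

\subsection{Which symmetries can be manifest}

\begin{theorem}\label{T3}
Let $N\ge3$. A complete $G$-covariant system exists if and only if the identity component of $G$ is abelian.
\end{theorem}

Both theorems are proved in Appendix \ref{appB}. Every finite point group and every axial group thus admits a complete bosonization. The group $SO(3)$ does not, however large a finite residual space we allow. We next ask how many covariant bosons it does admit.

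\section{The second bosonization}\label{second}

\subsection{The map}

Let $F_1,\dots,F_n$ be homogeneous polynomials of positive degree in the particle coordinates $\mathbf z_1,\dots,\mathbf z_N\in\bC^d$, symmetric under $S_N$. We call the set {\it regular} if its common zeros have codimension $n$. Suppose it is regular, with a $G$-stable span, and take the $F_j$ orthonormal in the oscillator inner product. They act on $\cH_N$ by multiplication. Let $\cS$ be the common kernel of their adjoints. Introduce abstract oscillators $b_j$, transforming like the $F_j^\dagger$, and define
\begin{equation}
M\big(b^\dagger_{j_1}\cdots b^\dagger_{j_p}\ket0\otimes\phi\big)=F_{j_1}\cdots F_{j_p}\phi\quad(\phi\in\cS),
\qquad U=M(M^\dagger M)^{-1/2}.
\label{map}
\end{equation}
The square root involves only a finite matrix at each value of $H$.

\begin{lemma}\label{L1}
$U$ is unitary, and the operators $A_j=Ub_jU^\dagger$ form a $G$-covariant system with $\omega_j=\deg F_j$. It is complete if $n=dN$.
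\end{lemma}

This step combines a standard freeness theorem \cite{Stanley,BH} with L\"owdin's orthogonalization \cite{Low}. For $G=SO(3)$ the angular momentum becomes
\[
\vec L=\sum_{j,l}A_j^\dagger\,\vec t_{jl}\,A_l+\vec L_{\cS},
\]
where $\vec t$ are the generators on $V$. Every rotationally invariant fermion hamiltonian is mapped to an operator invariant under this linear action.

It remains to find large regular sets that form multiplets. (Regular sequences stable under a finite permutation group are studied in \cite{GGW}.) For a polynomial $p$ on $\bC^d$, define the {\it density mode}
\[
F_p=\sum_{i=1}^Np(\mathbf z_i).
\]
As an operator this is a fermion bilinear, which raises $H$ by $\deg p$.

\begin{lemma}\label{L2}
For $\ell=1,\dots,L$, let $\cP_\ell$ be a space of homogeneous polynomials of degree $\ell$ on $\bC^d$, with dimension $n_\ell$. If $n_1\le\dots\le n_L$ and $\sum_\ell n_\ell\le N$, then the $F_p$, with $p$ running over bases of the $\cP_\ell$, form a regular set.
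\end{lemma}

\subsection{The cut-off}

The converse statements rest on one inequality. Let $D=\sum_\mu\delta_\mu H_\mu$ in some orthonormal basis of $\bC^d$. Here the $\delta_\mu$ are non-negative integers, of which $h\ge1$ vanish. Consider a system (\ref{def}) with $[D,A_j^\dagger]=D_jA_j^\dagger$. Since $D\ge0$, we have $D_j\ge0$.

\begin{lemma}\label{L3}
At most $(d-h)N$ of the oscillators have $D_j>0$.
\end{lemma}

Lemmas \ref{L1} and \ref{L2} are proved in Appendix \ref{appC}, and Lemma \ref{L3} in Appendix \ref{appD}.

Let $K$ be the number of oscillator shells that $N$ spinless fermions fill completely:
\begin{equation}
\binom{K+d-1}{d}\le N<\binom{K+d}{d}.
\label{K}
\end{equation}

\begin{theorem}\label{T4}
Let $d\ge2$. For $L\le K-1$, the map (\ref{map}) turns all the density modes of degrees $1,\dots,L$ into a $U(d)$-covariant system of bosons. For $L\ge K+1$, no system of bosons has the $U(d)$ quantum numbers of these modes.
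\end{theorem}

Indeed, there are $\binom{L+d}{d}-1$ such modes, so Lemmas \ref{L1} and \ref{L2} give the first statement. For the second take $D=H_d$, so that $d-h=1$. The modes with $D_j>0$ correspond to the monomials divisible by $z_d$. There are $\binom{L+d-1}{d}$ of these, which exceeds $N$ when $L\ge K+1$, contrary to Lemma \ref{L3}.

For $d=1$ equation (\ref{K}) gives $K=N$, the cut-off of \cite{DMS}. In one dimension the particle number and the Fermi energy coincide. Theorem \ref{T4} shows that the Fermi energy is the quantity that generalizes.

\subsection{The maximal number of rotationally covariant bosons}

If we ask only for $SO(d)$, more bosons are available. In three dimensions, take $\cP_\ell$ to be the harmonic polynomials of degree $\ell$. The $F_p$ are then the surface multipoles, of spin $\ell$ and frequency $\ell$, and Lemma \ref{L2} allows all $\ell\le\lfloor\sqrt{N+1}\rfloor-1$. To these we add scalars
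\begin{equation}
F=\prod_{\pi\in S_N}\Big(\sum_{i,l}\beta_{il}\,\mathbf z_{\pi(i)}\cdot\mathbf z_{\pi(l)}\Big)
\label{scalar}
\end{equation}
with generic coefficients $\beta$. Taking such a product over an orbit is a device of Dade (see \cite{Stanley}).

Let $\nu_d(N)$ be the largest number of oscillators in any $SO(d)$-covariant system.

\begin{theorem}\label{T5}
For $d=3$ and every $N\ge2$,
\begin{equation}
2N-2+\lfloor\sqrt{N+1}\rfloor\ \le\ \nu_3(N)\ \le\ 2N-1+\frac{\pi}{\sqrt6\,\ln2}\sqrt{N-1}.
\label{main}
\end{equation}
The lower bound is attained by the multipoles and scalars above. The largest system made of scalars alone has exactly $2N-1$ oscillators. For fixed $d\ge3$ and $h=\lfloor d/2\rfloor$,
\begin{equation}
\nu_d(N)=\lceil d/2\rceil\,N+O\big(N^{1-1/(2h)}\big).
\label{maind}
\end{equation}
\end{theorem}

The constant in (\ref{main}) is about $1.85$. The lower bounds are proved in Appendix \ref{appC} and the upper bounds in Appendix \ref{appD}.

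\myitem{Remark}

The missing third of the oscillators has a simple origin. The fully aligned states, with $L_z=H$, form a system of $N$ one-dimensional fermions. A boson of frequency $\omega$ acting within them must have spin $\omega$, so it brings $2\omega$ partners which spoil the alignment. Lemma \ref{L3} leaves room for only $2N$ such partners. As a result only $O(\sqrt N)$ of the $N$ aligned degrees of freedom can become bosons.

\section{Application to BPS states}\label{bps}

In ${\cal N}=4$ Yang-Mills theory with gauge group $U(N)$, the BPS states made from $d$ commuting scalars are counted by $N$ bosons in a $d$-dimensional oscillator \cite{KMMR,MS}. The cases $d=1,2,3$ preserve a half, a quarter and an eighth of the supersymmetry. The group $U(d)$ is an R-symmetry, and the single-trace gravitons are the modes $F_p$.

The proofs of Lemmas \ref{L1}--\ref{L3} are unchanged if the sign of a permutation is replaced by $1$. Also, by (\ref{fact}), the existence of a covariant system depends only on the $U(d)$ character of the Hilbert space, and not on which invariant inner product it carries. Theorem \ref{T4} therefore applies, with the same $K$. The gravitons of all energies up to $L$ can be represented by independent canonical oscillators if $L\le K-1$, and cannot if $L\ge K+1$. The half-BPS cut-off $N$ becomes
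\[
\sqrt{2N}+O(1)\quad\hbox{(quarter-BPS)},\qquad(6N)^{1/3}+O(1)\quad\hbox{(eighth-BPS)}.
\]
Comparing the number of traces with the $dN$ available coordinates, as in the overcrowding argument of \cite{dMRM}, gives only an upper bound. That bound is too large by a factor $d^{1/d}$.

\section{Discussion}

We collect the conclusions and the points left open.

1. The operator bosonization of a finite number of fermions extends to any dimension and spin. Equations (\ref{basis})--(\ref{field}) give the dictionary. The finite residual space cannot be reduced while the charges $H_\mu$ remain manifest.

2. For $N\ge3$, a continuous non-abelian orbital symmetry forces the residual space to be infinite. This holds for every system obeying (\ref{def}), including those not derived from polynomials.

3. With all rotations manifest, the fraction of the degrees of freedom that can be bosonized tends to $\lceil d/2\rceil/d$ for $d\ge3$.

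4. We have not determined the coefficient of $\sqrt N$ in (\ref{main}), nor the borderline case $L=K$ of Theorem \ref{T4}. We also have no closed form for the square root in (\ref{map}), and the frequencies of the scalars (\ref{scalar}) have not been optimized.

\appendix

\section{Details of the first bosonization}\label{appA}

We use two standard facts \cite{JK}. The first is Young's orthogonal form. For $s_i=(i,i+1)$ and $\rho=c_T(i+1)-c_T(i)$,
\begin{equation}
s_iv_T=\rho^{-1}v_T+\sqrt{1-\rho^{-2}}\ v_{s_iT},
\label{young}
\end{equation}
where the last term is absent if $s_iT$ is not standard. The second is Young's rule. The dimension of the $\Gamma_m$-invariant subspace of $Y_\lambda$ is the number of semistandard tableaux of shape $\lambda$ with entries $m_1,\dots,m_N$.

\subsection{The vectors $u_{m,Q}$}

Fix $m$, and call a maximal set of indices with equal $m_i$ a block. Call $Q$ compatible with $m$ if (\ref{gaps}) gives $r\ge0$. This means that $\epsilon_i(Q)=0$ within blocks. Each block then occupies boxes in distinct columns, numbered from left to right. Replacing $i$ by $m_i$ is therefore a bijection from compatible tableaux to semistandard ones.

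All the $T$ in (\ref{u}) give the same semistandard tableau as $Q$. Different $Q$ thus involve disjoint sets of $T$, and give orthogonal vectors.

Let $i$ and $i+1$ lie in one block. If $s_iT$ is not standard, they are neighbours in a row, and $s_iv_T=v_T$. Otherwise the coefficients of $v_T$ and $v_{s_iT}$ in (\ref{u}) are in the ratio $\sqrt{1+\rho^{-1}}:\sqrt{1-\rho^{-1}}$. By (\ref{young}), this combination is fixed by $s_i$. So $u_{m,Q}$ is $\Gamma_m$-invariant.

For the norm, note that the boxes of a block have distinct values $c_1,\dots,c_p$, and that
\[
\sum_{\pi\in S_p}\prod_{i<j}\Big(1+\frac1{c_{\pi(j)}-c_{\pi(i)}}\Big)=p!\,.
\]
To see this, multiply by the Vandermonde determinant. The result is an antisymmetric polynomial of no higher degree than that determinant. The sum is therefore a constant, which is found by taking the differences large. A non-standard ordering inverts two neighbours in a row and contributes zero. Applying the identity to each block gives $\|u_{m,Q}\|=1$.

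By Young's rule, the $u_{m,Q}$ form an orthonormal basis of the $\Gamma_m$-invariant subspace of $Y_\lambda$.

\subsection{The basis and the field}

The component of (\ref{basis}) along $\ket{\pi m}$ is
\begin{equation}
\sqrt{f^\lambda|\Gamma_m|/N!}\ \langle v_P,\pi u_{m,Q}\rangle .
\label{amp}
\end{equation}
States with different $m$ are orthogonal. For fixed $m$, Schur orthogonality shows that the states are orthonormal. By Frobenius reciprocity their number is $N!/|\Gamma_m|$, the number of rearrangements of $m$. So they form a basis. A permutation $\tau$ replaces $\pi$ by $\tau^{-1}\pi$ in (\ref{amp}), which amounts to replacing $v_P$ by $\tau v_P$.

For the field, note that $\gamma_im=(m',n)$. For $\pi'\in S_{N-1}$, the component of $C_n\ket{r;P,Q}$ along $\ket{\pi'm'}$ is therefore (\ref{amp}) with $\pi=\pi'\gamma_i$. By (\ref{young}), $\Pi$ commutes with $S_{N-1}$, so
\[
\langle v_P,\pi'\gamma_iu_{m,Q}\rangle=\langle v_{P'},\pi'\,\Pi\gamma_iu_{m,Q}\rangle .
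\]
The vector $\Pi\gamma_iu_{m,Q}$ is $\Gamma_{m'}$-invariant, because $\gamma_i^{-1}\Gamma_{m'}\gamma_i\subset\Gamma_m$. Expand it in the $u_{m',Q'}$ and compare with (\ref{amp}) for $N-1$ particles. Since $|\Gamma_m|=\kappa|\Gamma_{m'}|$, we obtain (\ref{field}).

\section{Complete systems}\label{appB}

Inserting the antisymmetrizer in the trace gives
\begin{equation}
Z(q)={\rm Tr}\prod_\mu q_\mu^{H_\mu}
=\frac1{N!}\sum_{\pi\in S_N}{\rm sgn}(\pi)\prod_{{\rm cycles}\ c\ {\rm of}\ \pi}\ \frac{s}{\prod_\mu(1-q_\mu^{|c|})}.
\label{Z}
\end{equation}
We restrict the $q_\mu$ to fugacities for $H$ and for commuting generators of $G$, choosing a basis of $\bC^d$ in which these are diagonal. After a unitary change of basis in $V$, each $A_j^\dagger$ has a definite weight $w_j$, a monomial in the fugacities. By (\ref{fact}), the trace over $\cS$ is
\begin{equation}
Z_{\cS}=Z\,\prod_j(1-w_j).
\label{ZS}
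\end{equation}
For a complete system, $Z_{\cS}$ is a finite sum of monomials with positive coefficients. Equation (\ref{ZS}) then continues as an identity of rational functions, and $Z_{\cS}$ cannot vanish at positive fugacities. But $Z$ is finite at positive fugacities unless some $q_\mu=1$. We conclude:

\medskip
\noindent$(*)$ {\it In a complete system, if $w_j=1$ at positive values of the fugacities, then some $q_\mu=1$ there.}

\subsection{Proof of Theorem \ref{T2}}

If $w_j$ involved two of the $q_\mu$, we could solve $w_j=1$ with all $q_\mu$ positive and different from $1$. By $(*)$, each $w_j$ is therefore a power of a single $q_\mu$. Let $N_\mu$ oscillators belong to direction $\mu$.

By (\ref{Z}), $Z\prod_\mu(1-q_\mu)^N$ is regular at $q=(1,\dots,1)$, with value $s^N/N!$. Since $Z_{\cS}$ is regular and non-zero there, (\ref{ZS}) gives $N_\mu=N$ and
\[
\dim\cS=\frac{s^N}{N!}\prod_j\omega_j .
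\]
The oscillators of direction $\mu$ preserve the subspace in which every particle has $\alpha=1$ and the other $H_\nu$ vanish. This is a space of spinless fermions on a line, with partition function
\begin{equation}
q^{N(N-1)/2}\prod_{k=1}^N(1-q^k)^{-1}.
\label{line}
\end{equation}
Apply (\ref{ZS}) to it and let $q\to1$. Its residual space has dimension $\prod\omega_j/N!$, where the product is over direction $\mu$. This product is therefore at least $N!$, which gives the bound. Equality forces $\prod(1-q^{\omega_j})=\prod_k(1-q^k)$, so the frequencies are $1,\dots,N$.

\subsection{Proof of Theorem \ref{T3}}

\myitem{Necessity}

If the identity component is not abelian, there is a non-trivial homomorphism $SU(2)\to G$. Let $J$ be its third generator, with eigenvalues $j_\mu\in\frac12\mathbb Z$ on $\bC^d$. Let $j>0$ be the largest of them and $h$ its multiplicity. The charge $jH-J$ is non-negative on all states and on all creation operators.

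Suppose a complete system exists. The states with $J=jH$ describe $N$ fermions in $h$ dimensions. By (\ref{fact}), their partition function ${\rm Tr}\,x^H$ is a polynomial divided by $\prod(1-x^{\omega})$, the product being over oscillators with $J=j\omega$. By (\ref{Z}), it has a pole at $x=e^{2\pi i/N}$: only the $N$-cycles are singular there, and they all contribute equally. So one of these oscillators has a frequency $\omega$ divisible by $N$. In particular $\omega\ge3$.

Since $j\omega>0$, the $SU(2)$ lowering operator produces an oscillator of frequency $\omega$ with $J=j\omega-1$. With $q_\mu=xy^{j_\mu}$, its weight is $x^\omega y^{j\omega-1}$. This equals $1$ at $y=2$, $x=2^{-j+1/\omega}$. There $q_\mu=2^{j_\mu-j+1/\omega}\ne1$ for every $\mu$, because $1/\omega\notin\frac12\mathbb Z$. This contradicts $(*)$.

\myitem{Sufficiency}

Enlarge $G$ by the scalar matrices. Its identity component is still a torus, which is normal and of finite index. Decompose $\bC^d$ into weight spaces of this torus; $G$ permutes them. Choose one weight space $W$ from each orbit. Its stabilizer acts on $W$ through a group which contains the scalars and is finite modulo scalars. That group is $U(1)\cdot\Gamma$, where $\Gamma$ is its finite subgroup of determinant one.

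By Noether normalization \cite{Stanley}, there are $N\dim W$ homogeneous $\Gamma\times S_N$-invariant polynomials on $W^N$ whose only common zero is the origin. The stabilizer multiplies each of them by a phase. Transport them to the other spaces in the orbit by coset representatives. In all we get $dN$ symmetric polynomials, with a $G$-stable span, which vanish together only at the origin. Lemma \ref{L1} gives a complete system.

\myitem{The case $N=2$}

The hypothesis $N\ge3$ is needed. For two spinless fermions in $d=3$,
\[
Z=\frac{q_1+q_2+q_3+q_1q_2q_3}{\prod_\mu(1-q_\mu)(1-q_\mu^2)}.
\]
If $SU(2)$ acts on $\bC^3$ as a doublet plus a singlet, the $q_\mu^2$ are the weights of a triplet. Then $Z$ is the character of a complete covariant system.

\section{Details of the second bosonization}\label{appC}

\subsection{Proof of Lemma \ref{L1}}

The polynomial ring $R$ in the $dN$ coordinates is Cohen--Macaulay. Hence $n$ homogeneous polynomials whose zeros have codimension $n$ form a regular sequence, and the quotient $R/(F)$ has Hilbert series $(1-x)^{-dN}\prod_j(1-x^{\deg F_j})$ \cite{BH}.

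Let $R_0$ be the orthogonal complement of the ideal $(F)$, which is the common kernel of the $F_j^\dagger$. The multiplication map $\bC[b^\dagger]\otimes R_0\to R$, with $b_j^\dagger\mapsto F_j$, is onto by induction on the degree. It is bijective because the Hilbert series agree. It commutes with $G$ and $S_N$.

Tensor with the spin space and take the antisymmetric part. This shows that $M$ is a bijection which commutes with $H$, $G$ and $U(s)$. At each value of $H$, $M^\dagger M$ is then a positive definite matrix commuting with both groups. So $U$ is unitary and commutes with them too. If $n=dN$, then $R_0$ is finite-dimensional.

\subsection{Proof of Lemma \ref{L2}}

Put $n=\sum_\ell n_\ell$. The common zeros form a cone of codimension at most $n$. It is enough to find an $n$-dimensional linear subspace which meets this cone only at the origin.

Choose generic vectors $\mathbf e_1,\dots,\mathbf e_{n_L}\in\bC^d$. For each $\ell$, evaluation at the first $n_\ell$ of them is invertible on $\cP_\ell$. So $\cP_\ell$ has a basis $p_{\ell g}$ with $p_{\ell g}(\mathbf e_{g'})=\delta_{gg'}$ for $g,g'\le n_\ell$.

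Let $N_g$ be the number of degrees $\ell$ with $n_\ell\ge g$. These degrees are consecutive, and $\sum_gN_g=n$. Divide $n$ of the particles into groups of sizes $N_g$, and put the others at the origin. For particle $i$ in group $g$, set
\[
\mathbf z_i=t^g\xi_i\,\mathbf e_g .
\]
For each $t\ne0$ this is an $n$-dimensional subspace, with coordinates $\xi$. Let $\sigma_{\ell g}$ be the sum of $\xi_i^\ell$ over group $g$. For $g\le n_\ell$,
\begin{equation}
t^{-g\ell}F_{p_{\ell g}}=\sigma_{\ell g}+\sum_{g'>n_\ell}t^{(g'-g)\ell}\,p_{\ell g}(\mathbf e_{g'})\,\sigma_{\ell g'} .
\label{degen}
\end{equation}

At $t=0$, the vanishing of the right-hand sides says that $N_g$ consecutive power sums of the $N_g$ variables in group $g$ vanish. This forces those variables to vanish (see also \cite{CKW}). Otherwise the multiplicities of their distinct non-zero values would solve a non-singular homogeneous Vandermonde system.

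Thus the right-hand sides of (\ref{degen}) have no common zero on the sphere $|\xi|=1$ at $t=0$. By compactness this remains true for small $t\ne0$. Since they are homogeneous in $\xi$, the lemma follows.

\subsection{The lower bounds in Theorem \ref{T5}}

Let ${\cal Z}$ be the set on which $\mathbf z_i\cdot\mathbf z_l=0$ for all $i,l$. Let $X$ be the zero set of a regular set, possibly the empty set of polynomials. All components of $X$ have the same dimension.

Suppose $\dim(X\cap{\cal Z})\le m<\dim X$. Then every component of $X$ has a point outside ${\cal Z}$; choose one on each. For $\beta$ outside finitely many hyperplanes, the scalar (\ref{scalar}) is non-zero at all these points. Adjoining it lowers $\dim X$ by one, and keeps the set regular and covariant. We can repeat this until there are $dN-m$ polynomials.

On ${\cal Z}$ the $\mathbf z_i$ span an isotropic subspace, so they lie in some subspace of dimension $h=\lfloor d/2\rfloor$. Hence $\dim{\cal Z}\le hN+h(d-h)$. Starting with no polynomials and using Lemma \ref{L1}, we get $\nu_d(N)\ge(d-h)(N-h)$.

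For $d=3$, start with the multipoles of degrees $1,\dots,L$, where $L(L+2)\le N$. They are regular by Lemma \ref{L2}, and $\dim X\ge2N$. On ${\cal Z}$ we have $\mathbf z_i=\xi_i\mathbf e$, where $\mathbf e$ is a non-zero null vector whose direction ranges over a conic. Choose a null vector $\mathbf v$ with $\mathbf v\cdot\mathbf e\ne0$. The polynomial $(\mathbf v\cdot\mathbf z)^\ell$ is harmonic, so on $X\cap{\cal Z}$ we have $\sum_i\xi_i^\ell=0$ for $\ell\le L$. These equations have codimension $L$, because the first $N$ power sums vanish together only at $\xi=0$.

We may therefore take $m=N+1-L$, which gives $2N-1+L$ oscillators. The choice $L=\lfloor\sqrt{N+1}\rfloor-1$ gives the lower bound in (\ref{main}). The choice $L=0$ gives $2N-1$ scalars.

\section{The upper bounds}\label{appD}

The oscillators commute with $U(s)$, so they preserve the subspace in which every particle has $\alpha=1$. We may thus take $s=1$. We call a state or an oscillator {\it aligned} if it has $D=0$. Let $a$ be the number of aligned oscillators, $\Omega$ the sum of their frequencies, and $b$ the number of the other oscillators.

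\subsection{Proof of Lemma \ref{L3}}

Put $q_\mu=xt^{\delta_\mu}$ in (\ref{Z}) and expand in $t$. At each order, a permutation with $c$ cycles gives a pole of order at most $hc$ at $x=1$. The identity therefore dominates. By (\ref{ZS}), order by order in $t$,
\begin{equation}
\lim_{x\to1^-}(1-x)^{hN-a}Z_{\cS}(x,t)=\frac{\prod_{D_j=0}\omega_j}{N!}\ g(t),
\qquad g(t)=\frac{\prod_{D_j>0}(1-t^{D_j})}{\prod_{\delta_\mu>0}(1-t^{\delta_\mu})^N}.
\label{limit}
\end{equation}
Each coefficient of $Z_{\cS}$ in $t$ is a series in $x$ with non-negative terms, convergent for $0<x<1$. So $g$ has non-negative Taylor coefficients. Since $g(0)=1$, we have $g\ge1$ on $(0,1)$. But $g$ would vanish at $t=1$ if $b>(d-h)N$. This proves the lemma.

\subsection{The aligned oscillators}

For $SO(d)$, let $J_1,\dots,J_h$ generate rotations in $h=\lfloor d/2\rfloor$ orthogonal planes, and take $D=H-\sum_iJ_i$. The $\delta_\mu$ are $0$ and $2$, each $h$ times, together with a single $1$ if $d$ is odd. We claim that
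\begin{equation}
2\Omega/h\le b\le(d-h)N .
\label{Omega}
\end{equation}
The second inequality is Lemma \ref{L3}.

For $d=3$, the raising operator lowers $D$, so it commutes with every aligned creation operator. Each of these is then the top member of a multiplet of spin $\omega_j$. The other $2\omega_j$ members are not aligned, which gives the first inequality.

For $d\ge4$, use the $SU(2)$ subgroup with third generator $(J_1+J_2)/2$. Its raising operator again lowers $D$. An aligned oscillator is thus a highest weight vector with $J_1+J_2$ partners, none of them aligned. Permutations of the planes belong to $SO(d)$ and preserve $D$, so each $J_i$ has trace $\Omega/h$ on the aligned oscillators. The partners therefore number $2\Omega/h$. This proves (\ref{Omega}).

Next we bound $a$ in terms of $\Omega$, assuming $a>0$. The aligned states are those of $N$ fermions in $h$ dimensions. Let $Z_0(\varepsilon)$ be their partition function at inverse temperature $\varepsilon$, with $H$ measured from its lowest value. The aligned oscillators generate a Fock space on a lowest state, so
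\[
-\sum_{D_j=0}\ln(1-e^{-\varepsilon\omega_j})\le\ln Z_0(\varepsilon).
\]
The summand $-\ln(1-e^{-\varepsilon\omega})$ is convex in $\omega$. Jensen's inequality gives
\begin{equation}
a\ln2\le\ln Z_0(\varepsilon)\qquad\hbox{at}\quad\varepsilon=(a/\Omega)\ln2<1.
\label{jensen}
\end{equation}

\subsection{General dimension}

Fix a lowest aligned Slater determinant, and let $e_F=O(N^{1/h})$ be its highest occupied shell. Any other aligned determinant is specified by the orbitals whose occupation has changed. The particle number is the same, so its excitation energy is the sum of $|e-e_F|$ over these orbitals, where $e$ is the shell number. Shell $e$ has at most $(e+1)^{h-1}$ orbitals. Hence, for $\varepsilon<1$,
\[
\ln Z_0\le\sum_{e\ge0}(e+1)^{h-1}\exp(-\varepsilon|e-e_F|)
=O\big(N^{1-1/h}\varepsilon^{-1}+\varepsilon^{-h}\big).
\]
By (\ref{Omega}), the value in (\ref{jensen}) has $\varepsilon^{-1}=O(N/a)$. So either $a^2=O(N^{2-1/h})$ or $a^{h+1}=O(N^h)$. In both cases $a=O(N^{1-1/(2h)})$. Together with $b\le(d-h)N$ and the lower bound of Appendix \ref{appC}, this proves (\ref{maind}).

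\subsection{Three dimensions}

Here $h=1$, and the aligned states are counted by (\ref{line}). Their first excited level is non-degenerate, so at most one aligned oscillator has frequency $1$. Since $\Omega\le N$ and $N\ge2$, it follows that $a<N$.

The space $\cS$ is a representation of $SO(3)$. The lowering operator $L_-$ maps its subspace with charges $(H,D)$ into the one with $(H,D+1)$, and is injective when $L_z=H-D>0$. At each order in $t$, the series $(1-t)Z_{\cS}$ therefore has only finitely many negative terms. These drop out of the limit (\ref{limit}), because $a<N$. So $(1-t)g(t)$ also has non-negative coefficients and cannot vanish at $t=1$. Hence
\[
b\le2N-1,\qquad\Omega\le N-1 .
\]
A scalar has $D_j=\omega_j>0$, so there are at most $2N-1$ scalars.

Finally, (\ref{line}) gives
\[
\ln Z_0(\varepsilon)\le-\int_0^\infty\ln(1-e^{-\varepsilon u})\,du=\frac{\pi^2}{6\varepsilon}.
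\]
By (\ref{jensen}), $a^2\le\pi^2\Omega/(6\ln^22)$. Adding the bounds on $a$ and $b$ completes the proof of (\ref{main}).

\begin{thebibliography}{99}
\bibitem{LLM} H. Lin, O. Lunin and J. Maldacena, ``Bubbling AdS space and 1/2 BPS geometries,'' hep-th/0409174.
\bibitem{DMS} A. Dhar, G. Mandal and N. V. Suryanarayana, ``Exact operator bosonization of finite number of fermions in one space dimension,'' hep-th/0509164.
\bibitem{KMMR} J. Kinney, J. Maldacena, S. Minwalla and S. Raju, ``An index for 4 dimensional super conformal theories,'' hep-th/0510251.
\bibitem{MS} G. Mandal and N. V. Suryanarayana, ``Counting 1/8-BPS dual-giants,'' hep-th/0606088.
\bibitem{Tom} S. Tomonaga, Prog. Theor. Phys. {\bf 5} (1950) 544.
\bibitem{DMSm} A. Dhar, G. Mandal and M. Smedb\"ack, ``From gravitons to giants,'' hep-th/0512312.
\bibitem{DM} A. Dhar and G. Mandal, ``Bosonization of non-relativistic fermions on a circle: Tomonaga's problem revisited,'' hep-th/0603154.
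\bibitem{MM} G. Mandal and A. Mohan, ``Exact lattice bosonization of finite $N$ matrix quantum mechanics and $c=1$,'' arXiv:2406.07629.
\bibitem{GMM} A. Gaikwad, G. Mandal and A. Mohan, ``Exact lattice bosonization of the double-scaled $c=1$ matrix model,'' arXiv:2610.34376.
\bibitem{Sunko} D. K. Sunko, ``Natural generalization of the ground-state Slater determinant to more than one dimension,'' arXiv:1605.06002.
\bibitem{GG} A. M. Garsia and I. Gessel, ``Permutation statistics and partitions,'' Adv. Math. {\bf 31} (1979) 288.
\bibitem{Stanley} R. P. Stanley, ``Invariants of finite groups and their applications to combinatorics,'' Bull. Amer. Math. Soc. {\bf 1} (1979) 475.
\bibitem{dMJ} R. de Mello Koch and A. Jevicki, ``Structure of loop space at finite $N$,'' arXiv:2503.20097.
\bibitem{dMRM} R. de Mello Koch, A. Rudra and A. L. Mahu, ``Overcrowding and the finite-$N$ Hilbert space,'' arXiv:2607.23025.
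\bibitem{GRT} A. Gadde, R. Raj and S. Tomar, ``Hironaka decompositions in supersymmetric theories: an exploration,'' arXiv:2610.36094.
\bibitem{RS} K. Ro\v zman and D. K. Sunko, ``Generic example of algebraic bosonisation,'' arXiv:2003.02259.
\bibitem{WC} F. Werner and Y. Castin, ``The unitary gas in an isotropic harmonic trap: symmetry properties and applications,'' cond-mat/0607821.
\bibitem{EC2} R. P. Stanley, {\it Enumerative Combinatorics}, vol.~2, Cambridge University Press (1999), ch.~7.
\bibitem{BH} W. Bruns and J. Herzog, {\it Cohen--Macaulay Rings}, Cambridge University Press (1993).
\bibitem{Low} P.-O. L\"owdin, J. Chem. Phys. {\bf 18} (1950) 365.
\bibitem{GGW} F. Galetto, A. V. Geramita and D. L. Wehlau, ``Degrees of regular sequences with a symmetric group action,'' arXiv:1610.06610.
\bibitem{JK} G. James and A. Kerber, {\it The Representation Theory of the Symmetric Group}, Addison-Wesley (1981).
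\bibitem{CKW} A. Conca, C. Krattenthaler and J. Watanabe, ``Regular sequences of symmetric polynomials,'' arXiv:0801.2662.
\end{thebibliography}

\end{document}
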